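\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\sS{\mathsf{S}}
\def\one{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Asm}[Thm]{Assumption}

\title{Universality of Hierarchical Critical Wetting\\ via Sign Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a hierarchical Gaussian interface or membrane that is attracted to a wall. For every block size and every positive roughness exponent, we prove the renormalization picture predicted by Lipowsky and Fisher. Among short-ranged potentials without an outer barrier there are exactly two fixed points, and every orbit with zero free energy converges to one of them. It follows that the wetting transition is continuous, with a critical exponent that does not depend on the potential. The proof uses the number of sign changes as a discrete Lyapunov functional and needs no small parameter. We also show that, as the dimension $d$ increases to three, the exponent $\nu_\parallel$ is asymptotic to $0.720\ldots(3-d)^{-2/3}$, with a constant determined by the first two zeros of the Airy function.
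\end{abstract}

\section{Introduction}

An interface or membrane near an attractive wall is pushed away by its own thermal fluctuations, and it unbinds once the attraction falls below a threshold. This is the wetting transition, surveyed by Velenik \cite{Vel06}. For interfaces in fewer than three dimensions, and for fluid membranes, the fluctuations grow like a power of the length scale and mean-field theory fails. Lipowsky and Fisher \cite{LF86,LF87} explored this regime by iterating a nonlinear renormalization map numerically. They found two fixed points, one for the unbound surface and one for the transition, and predicted that all sufficiently short-ranged potentials share the same critical exponents. The critical fixed point is not a small perturbation of the Gaussian one: as $d\uparrow3$, it moves off to infinity. Here we prove these predictions for the \emph{hierarchical model}, where renormalization is exact.

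The model has two parameters, an integer $b\ge2$ and a number $\lambda>1$. Its sites are the $b^n$ leaves of a $b$-ary tree. The vertices $z$ other than the root carry independent standard Gaussian variables $\eta_z$, and the height at the leaf $i$ is
$$
\phi_i=\lambda^nx+\sum_{k=0}^{n-1}\lambda^k\eta_{i_k}.
$$
Here $i_k$ is the ancestor $k$ generations above $i$, and $x\in\R$ is a boundary condition. A surface of dimension $d-1$ with roughness exponent $\zeta$, seen on the scales $L^k$, corresponds to $b=L^{d-1}$ and $\lambda=L^\zeta$. An interface has $\zeta=(3-d)/2$, and a membrane in $d=3$ has $\zeta=1$. The wall acts through a potential $V:\R\to(-\infty,\infty]$ with Boltzmann weight $w=e^{-V}$. The partition functions $Z_n(x)=\E\prod_iw(\phi_i)$ satisfy $Z_0=w$ and
\begin{equation}\label{eq:RG}\tag{RG}
Z_{n+1}=\cR Z_n,\qquad \cR Z:=(PZ)^b,\qquad PZ(x):=\E[Z(\lambda x+\eta)],
\end{equation}
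where $\eta$ is standard Gaussian. The recursion makes sense for all real $b\ge2$, which we allow from now on. We call $(Z_n)$ the \emph{orbit} of $w$, and
$$
f(w):=\lim_{n\to\infty}b^{-n}\log Z_n(0)
$$
its \emph{free energy}. The surface is bound when $f(w)>0$. There are two basic questions:
\begin{equation}\label{q1}
\text{Where does the orbit of an unbound or critical surface go?}
\end{equation}
and
\begin{equation}\label{q2}
\text{Does the transition have a critical exponent, and is it universal?}
\end{equation}

To describe the potentials we treat, fix any $r>\log b/\log\lambda=(d-1)/\zeta$. This is the range of decay rates that Lipowsky and Fisher call the \emph{strong-fluctuation regime}. Let $H=\one_{[0,\infty)}$ be the weight of a hard wall, and set
$$
\rho(x):=(1+|x|)^{-r},\qquad \|u\|:=\sup_{\R}|u|/\rho,\qquad \cX:=\{Z\ge0\ \text{measurable}:\ \|Z-H\|<\infty\}.
$$
Call a function $u$ \emph{descending} if there are no points $x<y$ with $u(x)<0<u(y)$. Such a function changes sign at most once, from $+$ to $-$. The \emph{admissible} weights are
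$$
\cA:=\{Z\in\cX:\ 1-Z\ \text{is descending}\}.
$$
Thus an admissible potential has a repulsive part followed by a possibly empty attractive part, each of arbitrary shape.

Our argument rests on two properties of $\cR$. It creates no new sign changes in the difference of two functions, and it shrinks translations by the factor $\lambda$. After truncating their tails, two admissible weights cross at most once when one of them is translated far enough, in either direction. The translation then fades under iteration, while the crossing count cannot grow. So any two bounded orbits become \emph{ordered} in the limit, see Proposition \ref{prop:order}. Convexity of $\cR$ leaves room for only two ordered fixed points.

\begin{Thm}[Main result]\label{thm:main}
Let $b\ge2$ and $\lambda>1$.
\begin{enumerate}[(i)]
\item The map $\cR$ has exactly two fixed points $Z^0<Z^*$ in $\cA$, and they do not depend on $r$. The function $Z^0$ is increasing. The function $Z^*$ increases to a maximum larger than $1$ and then decreases.
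\item If $w\in\cA$ and $f(w)=0$, then the orbit of $w$ converges to $Z^0$ or to $Z^*$, exponentially fast in $\|\cdot\|$.
\item The linearization of $\cR$ at $Z^*$ has a simple largest eigenvalue $\Lambda\in(1,b)$, and its next eigenvalue is $1/\lambda$.
\end{enumerate}
\end{Thm}

The linearization is realized as a compact self-adjoint operator in Subsection \ref{ssec:lin}. To answer \eqref{q2}, we vary the strength $a$ of the attraction.

\begin{Asm}\label{asm}
The weights are $w_a=w_0e^{aA}$, $a\ge0$, and the following hold.
\begin{enumerate}[(i)]
\item \emph{Repulsion.} $w_0\in\cX$ and $w_0\le1$.
\item \emph{Attraction.} $A\ge0$ is bounded and measurable, $A(x)=O(x^{-r})$ as $x\to+\infty$, and $\int w_0A\dd x>0$.
\item \emph{No outer barrier.} $1-w_a$ is descending for every $a$.
\end{enumerate}
\end{Asm}

Examples are a hard wall at $0$ together with the square well $-a\one_{[0,1]}$, with $e^{-2x}-ae^{-x}$, or with $(1+x)^{-r'}-a(1+x)^{-r}$ for $r'>r$.

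\begin{Thm}\label{thm:exp}
Under Assumption \ref{asm}, there is $a_c\in(0,\infty)$ such that the orbit of $w_a$ converges to $Z^0$ for $a<a_c$ and to $Z^*$ for $a=a_c$. Moreover, $f(w_a)=0$ for $a\le a_c$, and
\begin{equation}\label{eq:exp}
f(w_a)\asymp(a-a_c)^{\log b/\log\Lambda}\qquad\text{as } a\downarrow a_c.
\end{equation}
At the critical point, $\partial_a\log Z_n(0)\asymp\Lambda^n$.
\end{Thm}

The exponent in \eqref{eq:exp} exceeds $1$, so the transition is continuous. It equals $(d-1)\nu_\parallel$, where $\nu_\parallel:=\log L/\log\Lambda$. The last assertion says that the mean of $\sum_iA(\phi_i)$, which counts contacts with the wall, grows at criticality like the side length of the system to the power $1/\nu_\parallel$.

We can compute $\Lambda$ asymptotically when the roughness exponent is small. Let $-\omega_1>-\omega_2>\ldots$ be the zeros of the Airy function.

\begin{Thm}\label{thm:airy}
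As $\lambda\downarrow1$, uniformly for $b$ in compact subsets of $[2,\infty)$,
$$
\log\Lambda\sim(\omega_2-\omega_1)(\log b)^{1/3}(\lambda-1)^{2/3}.
$$
\end{Thm}

Substituting $b=L^{d-1}$ and $\lambda=L^{(3-d)/2}$, we find that the block size drops out.

\begin{Cor}[Upper critical dimension]
For every $L\ge2$, as $d\uparrow3$,
$$
\nu_\parallel\sim\frac{2^{1/3}}{\omega_2-\omega_1}\,(3-d)^{-2/3}=0.720\ldots\,(3-d)^{-2/3}.
$$
\end{Cor}

The closest earlier work is in the physics literature. Besides \cite{LF86,LF87}, Lipowsky and Leibler \cite{LL86} applied the same method to membranes. David and Leibler \cite{DL90} and Spohn \cite{Sp91} studied versions with an infinitesimal rescaling step, whose fixed points solve an ordinary differential equation. The power $2/3$ was predicted in that setting, which also has multicritical fixed points. Jakubczyk \cite{Ja11} derives such flows by truncating an exact one. Lipowsky and Fisher themselves used Wilson's form \cite{Wi71} of the recursion, which sends $Y$ to $\E[Y(\lambda x+\xi)Y(\lambda x-\xi)]^{b/2}$ with $\xi$ a centered Gaussian. For $b=2$, convolution with a Gaussian of variance $\mathrm{Var}(\xi)/\lambda^2$ turns its orbits into orbits of \eqref{eq:RG}, up to the unit of height. For other $b$ it is a different map, which we do not treat. To our knowledge, convergence of the critical orbit and universality of the exponent had not been proved for \eqref{eq:RG} for any $b$ and $\lambda>1$.

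On the mathematical side, wetting of one-dimensional interfaces is well understood through renewal theory \cite{Gi07}. For the lattice free field, Caputo and Velenik \cite{CV00} proved that a transition exists on $\mathbb Z^2$, and Velenik \cite{Vel09} lists its critical behavior as an open problem. Lacoin \cite{La18} determined the critical behavior of the low-temperature solid-on-solid model. Our results concern the hierarchical field and do not transfer to these lattice models. For hierarchical ferromagnets, non-Gaussian fixed points were constructed perturbatively by Bleher and Sinai \cite{BS75} and with computer assistance by Koch and Wittwer \cite{KW94}.

Several of our tools are classical. Counting crossings between translates goes back to Kolmogorov, Petrovskii, and Piskunov \cite{KPP}, and Matano \cite{Ma82} used such counts as Lyapunov functionals. The variation-diminishing property and the oscillation argument of Subsection \ref{ssec:second} belong to the theory of total positivity \cite{Ka68}. The treatment of ordered limit sets follows the theory of monotone dynamical systems \cite{Sm95}.

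\vspace{1em}
{\bf Structure.} Section \ref{sec:large} shows that bounded orbits become ordered. Section \ref{sec:unique} classifies the fixed points and proves Theorem \ref{thm:main}. Theorem \ref{thm:exp} is proved in Section \ref{sec:wetting} and Theorem \ref{thm:airy} in Section \ref{sec:airy}. Two technical lemmas are deferred to Appendices \ref{app:apriori} and \ref{app:front}.

\vspace{1em}
{\bf Notation.} The letters $c$ and $C$ stand for positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. We write $u^\pm$ for positive and negative parts, $\|\cdot\|_\infty$ for the supremum norm, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ for the inner product and norm of $L^2(\R)$. The topology of $\cX$ is that of $\|\cdot\|$. An orbit is \emph{bounded} if $\sup_n\|Z_n\|_\infty<\infty$. Throughout,
$$
\delta:=\lambda-1,\qquad v:=\sqrt{2\log b}>1.
$$

\section{Large-scale behavior}\label{sec:large}

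We begin with elementary properties of $\cR$. It is monotone and pointwise convex. If $0\le Z\le K$, then $\cR Z$ is Lipschitz with constant $b\lambda K^b$. For two bounded weights,
\begin{equation}\label{eq:diff}
\cR\tilde Z-\cR Z=\tilde q\,P(\tilde Z-Z),\qquad \tilde q:=b\int_0^1\big((1-t)PZ+tP\tilde Z\big)^{b-1}\dd t.
\end{equation}
Since $\rho(\lambda x+\eta)\le(1+|\eta|)^r\rho(x)$, dominated convergence gives
\begin{equation}\label{eq:Prho}
P\rho\le C\rho,\qquad \lim_{|x|\to\infty}P\rho(x)/\rho(x)=\lambda^{-r}<1/b.
\end{equation}
As $\cR H\in\cX$, it follows that $\cR$ maps $\cX$ to itself and is Lipschitz on bounded subsets. The next lemma is proved in Appendix \ref{app:apriori}.

\begin{Lem}[A priori estimates]\label{lem:apriori}
Let $(Z_n)$ be the orbit of $w\in\cX$.
\begin{enumerate}[(i)]
\item The limit $f(w)$ exists and is non-negative. There is $K_*=K_*(b,\lambda)$, bounded when $b$ and $\lambda$ are bounded, such that
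\begin{equation}\label{eq:fe}
b^{-n}\log\big(\|Z_n\|_\infty/K_*\big)\le f(w)\le b^{-n}\log\|Z_n\|_\infty,\qquad n\ge1.
\end{equation}
In particular, $f(w)=0$ if and only if the orbit is bounded, and then $Z_n\le K_*$ for $n\ge1$.
\item There is $\theta=\theta(b,\lambda,r)\in(b\lambda^{-r},1)$ with the following property. If $\|w-H\|\le K$ and $Z_n\le K$ for all $n$, then
\begin{equation}\label{eq:tail}
|Z_n(x)-H(x)|\le C\big(\theta^n\rho(x)+e^{-cx^2}\big),
\end{equation}
with constants that depend on $w$ only through $K$.
\end{enumerate}
\end{Lem}

By \eqref{eq:tail}, fixed points in $\cX$ have Gaussian tails, so they do not depend on $r$.

\begin{Lem}\label{lem:sign}
Let $Y,Z\ge0$ be bounded and $s\in\R$. If $Y-Z(\cdot-s)$ is descending, then so is $\cR Y-(\cR Z)(\cdot-s/\lambda)$. In particular, $\cR\cA\subset\cA$.
\end{Lem}

\begin{proof}
Let $u=Y-Z(\cdot-s)$. The function in question has the sign of $Pu$. If $u$ has a constant sign, there is nothing to prove. Otherwise there is $z$ with $(y-z)u(y)\le0$ for all $y$. Now $Pu(x)$ is a positive multiple of
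$$
\int_\R u(y)\,e^{\lambda x(y-z)}e^{-y^2/2}\dd y,
$$
which is non-increasing in $x$. For the last claim, take $Y=1$ and $s=0$.
\end{proof}

\begin{Prop}\label{prop:order}
Let $(Y_n)$ and $(Z_n)$ be orbits in $\cA$ that satisfy the hypothesis of Lemma \ref{lem:apriori}~(ii). There are numbers $e_n=Ce^{-cn}$, depending on the orbits only through $K$, such that for every $s\ge0$ the function $Y_n-Z_n(\cdot-s)$ is within uniform distance $e_n$ of a descending function. Consequently, for every $n$,
\begin{equation}\label{eq:order}
Y_n-Z_n\ge-e_n\ \text{ on }\R\qquad\text{or}\qquad Y_n-Z_n\le e_n\ \text{ on }\R.
\end{equation}
\end{Prop}

\begin{proof}
We may take $n$ large. Let $\Gamma=b(K+1)^{b-1}$, and fix $\gamma\in(0,1/2]$ with $\Gamma^\gamma\theta^{1/2}<1$. Put $k=\lfloor\gamma n\rfloor$. Let $\hat Y$ equal $Y_{n-k}$ on $[-n,n]$ and $H$ elsewhere, and define $\hat Z$ in the same way. Then $1-\hat Z$ is descending.

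Let $t>2n$. On $(-\infty,t-n)$, the difference $\hat Y-\hat Z(\cdot-t)$ equals $\hat Y\ge0$. On $[t-n,\infty)$, it equals $1-\hat Z(\cdot-t)$. It is therefore descending. We take $t=\lambda^ks+3n$ and apply Lemma \ref{lem:sign} $k$ times to see that
$$
\cR^k\hat Y-(\cR^k\hat Z)(\cdot-s-3n\lambda^{-k})\quad\text{is descending.}
$$
By \eqref{eq:tail}, $\|\hat Y-Y_{n-k}\|_\infty\le C\theta^{n/2}$. By \eqref{eq:diff}, each step multiplies this error by at most $\Gamma$ as long as it is below $1$. Hence $\|\cR^k\hat Y-Y_n\|_\infty\le C\Gamma^k\theta^{n/2}\le Ce^{-cn}$, and likewise for $Z$. Since $Z_n$ is uniformly Lipschitz, the extra translation costs at most $Cn\lambda^{-k}$. This proves the first claim.

For $s=0$, it says that $Y_n-Z_n$ cannot be below $-e_n$ at one point and above $e_n$ at a later point. Exchanging $Y$ and $Z$ excludes the opposite order, which gives \eqref{eq:order}.
\end{proof}

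\begin{Cor}\label{cor:limit}
\begin{enumerate}[(i)]
\item Let $\Omega\subset\cA$ be bounded in $\cX$ with $\cR\Omega=\Omega$. Then $\Omega$ is totally ordered, and every element of $\Omega$ has a descending derivative.
\item The limit set of a bounded orbit in $\cA$ is non-empty and has a least and a greatest element. Both are fixed points in $\cA$.
\end{enumerate}
\end{Cor}

\begin{proof}
(i) Any $Y,Z\in\Omega$ are the $n$-th terms of orbits in $\Omega$, for every $n$. In particular, they are smooth. The descending property passes to pointwise limits. Letting $n\to\infty$ in Proposition \ref{prop:order} therefore shows that $Y$ and $Z$ are comparable, and that $Y-Y(\cdot-s)$ is descending for $s>0$. Divide by $s$ and let $s\downarrow0$.

(ii) By the Lipschitz bound, \eqref{eq:tail}, and the Arzel\`a--Ascoli theorem, the orbit is precompact in $\cX$. Its limit set $\Omega\subset\cA$ is thus non-empty and compact, and $\cR\Omega=\Omega$. By (i), a maximizer $Y$ of $\int Ye^{-x^2}\dd x$ over $\Omega$ is the greatest element, so $\cR Y\le Y$. Also $Y=\cR Z\le\cR Y$ for some $Z\in\Omega$. The least element is handled in the same way.
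\end{proof}

\section{Uniqueness of fixed points}\label{sec:unique}

We set up the linearization in Subsection \ref{ssec:lin} and use it to classify the fixed points in Subsection \ref{ssec:class}. Subsections \ref{ssec:rate} and \ref{ssec:second} give the rate of convergence and the second eigenvalue.

\subsection{The linearized map}\label{ssec:lin}

Let $Y\in\cX$ be a fixed point. The linearization of $\cR$ at $Y$ is
$$
Tu=T_Yu:=q\,Pu,\qquad q:=b(PY)^{b-1}=bY^{1-1/b}.
$$
The function $q$ is positive, continuous, and bounded, with limits $0$ and $b$ at $-\infty$ and $+\infty$. Since $b\ge2$, the coefficient in \eqref{eq:diff} satisfies, for uniformly bounded $Z$ and $\tilde Z$,
\begin{equation}\label{eq:qclose}
\|\tilde q-q\|_\infty\le C\big(\|Z-Y\|_\infty+\|\tilde Z-Y\|_\infty\big).
\end{equation}
The identity $Y=(PY)^b$ and its derivative give
\begin{equation}\label{eq:modes}
TY=bY,\qquad TY'=\lambda^{-1}Y'.
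\end{equation}

Let $\kappa=(\lambda^2-1)/2$ and $Ju=q^{-1/2}e^{\kappa x^2/2}u$. Expanding the Gaussian kernel shows that
\begin{equation}\label{eq:S}
\sS:=JTJ^{-1}=\lambda^{-1/2}\,Q^{1/2}GQ^{1/2},\qquad Q(x):=q(x)e^{-\delta^2x^2/2},
\end{equation}
where $G$ is convolution with the centered Gaussian density of variance $1/\lambda$. On $L^2(\R)$, the operator $\sS$ is Hilbert--Schmidt and positive semidefinite, with a positive symmetric kernel. Its eigenvalues $\Lambda_1(Y)\ge\Lambda_2(Y)\ge\ldots$ are what we call the eigenvalues of the linearization. By the Perron--Frobenius theorem for positive kernels, $\Lambda_1=\Lambda_1(Y)$ is simple. It has a positive normalized eigenfunction $\varphi_1$, which is continuous and bounded. Thus $h:=J^{-1}\varphi_1$ satisfies
$$
Th=\Lambda_1h,\qquad 0<h\le Ce^{-\kappa x^2/2}.
$$
By \eqref{eq:Prho} and $\theta>b\lambda^{-r}$, there is $C_0$ with $T\rho\le\theta\rho+C_0h$. Iterating,
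\begin{equation}\label{eq:drift}
T^n\rho\le\theta^n\rho+C_0\sum_{j<n}\theta^j\Lambda_1^{n-1-j}\,h.
\end{equation}

\begin{Lem}\label{lem:spec}
Let $Y,\tilde Y\in\cX$ be fixed points.
\begin{enumerate}[(i)]
\item $\Lambda_1(Y)<b$. If $Y$ is non-decreasing, then $\Lambda_1(Y)\le1/\lambda$.
\item If $Y\le\tilde Y$ and $Y\ne\tilde Y$, then $Y<\tilde Y$ and $\Lambda_1(Y)<1<\Lambda_1(\tilde Y)$.
\item If $\Lambda_1(Y)<1$, then $Y$ attracts a neighborhood in $\cX$ at an exponential rate.
\end{enumerate}
\end{Lem}

\begin{proof}
We use Schur's test. If $u>0$ and $Tu\le\mu u$, then with $\psi=Ju$,
$$
\Lambda_1=\iint\sS(x,y)\varphi_1(x)\varphi_1(y)\dd x\dd y\le\iint\sS(x,y)\varphi_1(x)^2\frac{\psi(y)}{\psi(x)}\dd x\dd y\le\mu.
$$
Equality in the first inequality forces $u$ to be a multiple of $h$.

(i) Apply the test to the two identities in \eqref{eq:modes}. Note that $Y$ is not a multiple of $h$, and that $Y'\ge0$ implies $Y'=\lambda TY'>0$.

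(ii) Let $\Delta=\tilde Y-Y$. Then $P\Delta>0$, so $\Delta>0$, and strict convexity gives
$$
T_Y\Delta<\Delta<T_{\tilde Y}\Delta.
$$
The first inequality and Schur's test give $\Lambda_1(Y)<1$. Now let $T,J,h,\varphi_1$ refer to $\tilde Y$, and suppose that $\Lambda_1(\tilde Y)\le1$. Letting $n\to\infty$ in $\Delta\le\|\Delta\|T^n\rho$ and using \eqref{eq:drift}, we get $\Delta\le Ch$. So $J\Delta\in L^2$, and
$$
0<\langle J\Delta,\varphi_1\rangle<\langle\sS J\Delta,\varphi_1\rangle=\Lambda_1(\tilde Y)\langle J\Delta,\varphi_1\rangle,
$$
a contradiction.

(iii) For large $M$, the function $\bar h=\rho+Mh\asymp\rho$ satisfies $T\bar h\le\theta'\bar h$ with $\theta'<1$. By \eqref{eq:diff}, \eqref{eq:Prho}, and \eqref{eq:qclose}, $\cR$ contracts a neighborhood of $Y$ in the norm $\sup|u|/\bar h$.
\end{proof}

\subsection{The two fixed points}\label{ssec:class}

\begin{Prop}\label{prop:class}
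There is an increasing fixed point $Z^0\in\cA$. It attracts a neighborhood at an exponential rate and satisfies
\begin{equation}\label{eq:sub}
Z^0(x)\ge\underline Z(x):=\big(1-e^{-v(x-v/\delta)}\big)^+.
\end{equation}
There is at most one other fixed point $Z^*\in\cA$. It satisfies $Z^*>Z^0$ and $1<\Lambda_1(Z^*)<b$, and it has the shape described in Theorem \ref{thm:main}~(i). Every bounded orbit in $\cA$ converges to a fixed point.
\end{Prop}

\begin{proof}
For $x\ge v/\delta$, Bernoulli's inequality and $be^{v^2/2}=e^{v^2}$ give
$$
\cR\underline Z(x)\ge1-be^{v^2/2}e^{-v(\lambda x-v/\delta)}\ge\underline Z(x).
$$
So the orbit of $\underline Z$ is an increasing sequence of non-decreasing functions bounded by $1$. By Corollary \ref{cor:limit}, it converges to a fixed point $Z^0\in\cA$. Lemma \ref{lem:spec} shows that $\Lambda_1(Z^0)<1$ and that $Z^0$ is attracting, and \eqref{eq:modes} gives $(Z^0)'>0$.

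By Corollary \ref{cor:limit}~(i), any two fixed points in $\cA$ are comparable. By Lemma \ref{lem:spec}~(ii), any other fixed point therefore lies above $Z^0$ and has $\Lambda_1>1$, and there cannot be two of them. Such a fixed point $Z^*$ is real analytic, has a descending derivative, and is not monotone by Lemma \ref{lem:spec}~(i). It thus increases and then decreases to its limit $1$.

If $Z^0$ is a limit point of a bounded orbit, then the orbit converges to $Z^0$. Otherwise the least and greatest limit points both equal $Z^*$, and the orbit converges to $Z^*$.
\end{proof}

\begin{Prop}\label{prop:ac}
The fixed point $Z^*$ exists. Under Assumption \ref{asm}, there is $a_c\in(0,\infty)$ such that the orbit of $w_a$ converges to $Z^0$ for $a<a_c$, converges to $Z^*$ for $a=a_c$, and has positive free energy for $a>a_c$.
\end{Prop}

\begin{proof}
The square well satisfies Assumption \ref{asm}, so it suffices to prove the second statement. The map $a\mapsto w_a\in\cX$ is non-decreasing and locally Lipschitz, and $Pw_a(0)\to\infty$ as $a\to\infty$. By \eqref{eq:fe}, the set of $a$ with $f(w_a)>0$ is a non-empty, relatively open half-line in $[0,\infty)$. Let $a_c$ be its infimum.

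The set of $a$ whose orbit converges to $Z^0$ is also relatively open, and it is disjoint from this half-line. It contains $0$, because the orbit of $w_0$ is bounded by $1$ while a second fixed point exceeds $1$. Hence $a_c>0$, and the orbit of $w_{a_c}$ is bounded but does not converge to $Z^0$. By Proposition \ref{prop:class}, it converges to a second fixed point $Z^*$.

Finally, let $a=ta_c$ with $t<1$. By convexity, $\cR^nw_a\le(1-t)\cR^nw_0+t\,\cR^nw_{a_c}$. The limit of this orbit is therefore smaller than $Z^*$, so it is $Z^0$.
\end{proof}

\subsection{Rate of convergence}\label{ssec:rate}

From now on, $q,T,h,\sS$ refer to $Z^*$, and $\Lambda=\Lambda_1(Z^*)$.

\begin{Lem}\label{lem:growth}
Let $u_{n+1}=q_nPu_n$, where $\|u_0\|<\infty$, $q_n\ge0$, and $\|q_n-q\|_\infty\le\eps_n$.
\begin{enumerate}[(i)]
\item $\|u_n\|\le C\exp\big(C\sum_{j<n}\eps_j\big)\Lambda^n\|u_0\|$.
\item There are $\gamma,\bar\eps>0$ with the following property. Suppose that $\eps_n\le\bar\eps$ for all $n$ and that $u_0\ge B(h-\gamma\rho)$ for some $B>0$. Then $u_n(0)\to\infty$. If also $\sum_n\eps_n<\infty$, then $u_n(0)\ge c\Lambda^n$.
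\end{enumerate}
\end{Lem}

\begin{proof}
(i) By \eqref{eq:drift}, $T^n$ has operator norm at most $C\Lambda^n$. Apply Gr\"onwall's inequality to
$$
u_n=T^nu_0+\sum_{j<n}T^{n-1-j}\big[(q_j-q)Pu_j\big].
$$

(ii) Choose $C_1$ with $P(h+\rho)\le C_1\rho$. Fix $\gamma\le\min\{1,h(0)/2,(\Lambda-1)/(2C_0)\}$ and $\bar\eps=(1-\theta)\gamma/C_1$. Define $\gamma_0=\gamma$, $B_0=B$, and
$$
\gamma_{n+1}=\theta\gamma_n+C_1\eps_n\le\gamma,\qquad B_{n+1}=(\Lambda-C_0\gamma_n)B_n\ge\tfrac12(1+\Lambda)B_n.
$$
If $u_n\ge B_n(h-\gamma_n\rho)$, then
$$
u_{n+1}\ge B_n\big[(\Lambda-C_0\gamma_n)h-\gamma_{n+1}\rho\big]\ge B_{n+1}(h-\gamma_{n+1}\rho).
$$
So $u_n(0)\ge B_nh(0)/2$ for all $n$. If $(\eps_n)$ is summable, then so is $(\gamma_n)$, and $B_n\ge c\Lambda^n$.
\end{proof}

We fix a compact interval $I$ outside of which $h\le\gamma\rho/2$.

\begin{Prop}\label{prop:rate}
If an orbit in $\cA$ converges to $Z^*$, then $\|Z_n-Z^*\|\le Ce^{-cn}$.
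\end{Prop}

\begin{proof}
Let $\Delta_n=Z_n-Z^*$ and $m_n=\|\Delta_n\|_\infty$. Then $\Delta_{n+1}=q_nP\Delta_n$ with $\|q_n-q\|_\infty\to0$. By \eqref{eq:tail},
\begin{equation}\label{eq:dtail}
|\Delta_n|\le C(\theta^n\rho+e^{-cx^2}).
\end{equation}
Treating $|x|\le n$ and $|x|>n$ separately, we see that an exponentially small uniform bound on $\Delta_n^+$ or $\Delta_n^-$ implies one in $\|\cdot\|$. So it is enough to bound $m_n$. Moreover, by \eqref{eq:order}, one of the functions $u=\pm\Delta_n$ satisfies $u\ge-e_n'\rho$, where $e_n'=Ce^{-cn}$.

Let $n$ be large, and suppose that $m_n\ge e^{-c'n}$, where $c'>0$ is a small constant. Then $u(z)\ge m_n/2$ at some point $z$, and \eqref{eq:dtail} gives $z^2\le C\log(1/m_n)$. By the Lipschitz bound, $u\ge m_n/4$ on an interval of length $cm_n$ around $z$. It follows that $Pu^+\ge m_n^{C}$ on $I$, and hence
$$
q_nPu\ge c\,m_n^{C}\one_I-Ce_n'\rho.
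$$
If $c'$ is small enough, then $e_n'/m_n^C\to0$. The right side is then at least $B(h-\gamma\rho)$ with $B=c\,m_n^C/\|h\|_\infty$. By Lemma \ref{lem:growth}~(ii), $|\Delta_{n+j}(0)|\to\infty$ as $j\to\infty$, which is false. Thus $m_n<e^{-c'n}$ for large $n$.
\end{proof}

\subsection{The second eigenvalue}\label{ssec:second}

Together with Lemma \ref{lem:apriori} and Propositions \ref{prop:class}, \ref{prop:ac}, and \ref{prop:rate}, the next statement completes the proof of Theorem \ref{thm:main}.

\begin{Prop}\label{prop:second}
$\Lambda_2(Z^*)=1/\lambda$.
\end{Prop}

\begin{proof}
\emph{Step 1. The translation mode is in $L^2$.} Let $u=(Z^*)'=q\,(PZ^*)'$. By \eqref{eq:tail} and the formula $(PZ)'(x)=\lambda\E[\eta Z(\lambda x+\eta)]$, we have $|u|\le Ce^{-cx^2}$ for some $c>0$. The identity $u=\lambda qPu$ improves $c$ to $c\lambda^2/(1+2c)$, and the iterates of this map converge to $\kappa$. Hence $\psi:=Ju=\lambda q^{1/2}e^{\kappa x^2/2}Pu$ lies in $L^2$. It is an eigenfunction of $\sS$ with eigenvalue $1/\lambda$, so $\psi\perp\varphi_1$. It is descending and vanishes only at isolated points.

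\vspace{0.5em}
\emph{Step 2. A monotone second eigenfunction.} The kernel of $\sS$ has the form $g(x)g(y)e^{\lambda xy}$ with $g>0$. As in Lemma \ref{lem:sign}, $\sS$ preserves descending functions. Applying this to $\varphi-t\varphi_1$ for all $t\in\R$, we see that $\sS$ preserves the closed cone of those $\varphi\in L^2$ for which $\varphi/\varphi_1$ is non-increasing.

The projections of $\varphi_1\one_{(-\infty,z)}$, $z\in\R$, onto $\varphi_1^\perp$ lie in this cone and span a dense subspace of $\varphi_1^\perp$. One of them, say $\varphi$, is therefore not orthogonal to the eigenspace of $\Lambda_2$. Then $\Lambda_2^{-n}\sS^n\varphi$ converges to an eigenfunction $\varphi_2$ for $\Lambda_2$, and $\varphi_2/\varphi_1$ is non-increasing and non-constant.

\vspace{0.5em}
\emph{Step 3.} Let $t$ be the value of $\varphi_2/\varphi_1$ at the point where $\psi$ changes sign. Then $\langle\psi,\varphi_2\rangle=\langle\psi,\varphi_2-t\varphi_1\rangle>0$. So $\psi$ and $\varphi_2$ have the same eigenvalue.
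\end{proof}

\section{Application to the wetting transition}\label{sec:wetting}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
In view of Proposition \ref{prop:ac}, only the two asymptotic statements remain. Let $(Z_n)$ be the orbit of $w_{a_c}$. By Proposition \ref{prop:rate}, $m_n=\|Z_n-Z^*\|_\infty$ is summable.

\vspace{0.5em}
\emph{Step 1. The derivative at $a_c$.} The functions $u_n=\partial_a\cR^nw_a|_{a=a_c}$ satisfy
$$
u_0=w_{a_c}A,\qquad u_{n+1}=b(PZ_n)^{b-1}Pu_n.
$$
Lemma \ref{lem:growth}~(i) applies with $\eps_n=Cm_n$ and gives $\|u_n\|\le C\Lambda^n$. Choose $n_0\ge1$ such that $\eps_n\le\bar\eps$ for $n\ge n_0$. The function $u_{n_0}$ is positive and continuous, while $h-\gamma\rho$ is negative outside $I$. So Lemma \ref{lem:growth}~(ii) applies from time $n_0$ on, and $u_n(0)\asymp\Lambda^n$ for $n\ge1$. Since $Z_n(0)\to Z^*(0)>0$, we obtain $\partial_a\log Z_n(0)\asymp\Lambda^n$.

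\vspace{0.5em}
\emph{Step 2. Lower bound.} Let $t=a-a_c>0$ be small. By convexity, $\cR^nw_a(0)\ge tu_n(0)\ge ct\Lambda^n$. Let $n$ be the first index with $ct\Lambda^n\ge eK_*$. Then \eqref{eq:fe} gives
$$
f(w_a)\ge b^{-n}\ge c\,t^{\log b/\log\Lambda}.
$$

\emph{Step 3. Upper bound.} Let $D_n=\cR^nw_a-Z_n$, so that $\|D_0\|\le Ct$. By \eqref{eq:diff} and \eqref{eq:qclose}, Lemma \ref{lem:growth} applies to $(D_n)$ with $\eps_j=C(m_j+\|D_j\|)$, as long as $\|D_j\|\le1$. Suppose that $\|D_j\|\le Mt\Lambda^j\le1$ for all $j<n$. Then $\sum_{j<n}\eps_j$ is bounded independently of $M$, $n$, and $t$. Hence $\|D_n\|\le C_2t\Lambda^n$ with $C_2$ independent of $M$.

Taking $M=C_2$, we conclude by induction that $\|D_n\|\le1$ for the largest $n$ with $C_2t\Lambda^n\le1$. By \eqref{eq:fe},
\[
f(w_a)\le b^{-n}\log(K_*+1)\le C\,t^{\log b/\log\Lambda}.\qedhere
\]
\end{proof}

\section{The approach to three dimensions}\label{sec:airy}

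In this section and Appendix \ref{app:front}, $b\in[2,b_0]$, $\delta$ is small, and constants depend only on $b_0$. Let $\ell=\delta^{-1/3}$, so that $\delta\ell=\ell^{-2}$. Let $x_0$ be the point where $Z^*=1/2$, and put $v_0=\delta x_0$. By \eqref{eq:S} and the min-max principle,
\begin{equation}\label{eq:minmax}
\mu_j:=\lambda^{1/2}\Lambda_j(Z^*)=\max_{\dim F=j}\ \min_{u\in F\setminus\{0\}}\frac{\langle u,Gu\rangle}{\int u^2/Q\dd x},
\end{equation}
where $F$ ranges over subspaces of $Q^{1/2}L^2$. By Proposition \ref{prop:second}, $\mu_2=\lambda^{-1/2}$.

The following lemma says that, on the scale $\ell$, the fixed point looks like a hard wall placed near $v/\delta$. Its proof is in Appendix \ref{app:front}.

\begin{Lem}\label{lem:front}
\begin{enumerate}[(i)]
\item $Z^*\le(4b)^{-2}$ on $(-\infty,x_0-C]$.
\item $Z^*\ge1-\delta^9$ on $[x_0+C\log\ell,\infty)$.
\item $|v_0-v|\le C\ell^{-2}$.
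\item $Z^*\le1+\delta^4$ on $\R$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
We argue along a sequence $\delta\to0$ on which $b$ converges, and $b,v$ denote the limits where appropriate. Set $Q_0=be^{-v_0^2/2}\to1$ and
$$
U_\delta(t):=\ell^2\Big(\frac{Q_0}{Q(x_0+\ell t)}-1\Big)=\ell^2\Big(Z^*(x_0+\ell t)^{1/b-1}\,e^{\ell^{-2}v_0t+\ell^{-4}t^2/2}-1\Big).
$$
By Lemma \ref{lem:front}, $U_\delta(t)\to vt$ locally uniformly on $(0,\infty)$, and
\begin{equation}\label{eq:conf}
U_\delta(t)\ge(v-o(1))t-o(1)\quad\text{for }t\ge0,\qquad U_\delta(t)\ge c\ell^2\quad\text{for }t\le0.
\end{equation}
For the last bound, note that $Q/Q_0\le2^{-1/2}+o(1)$ on $[x_0-C,x_0]$, and that $Q\le1/4$ to the left of this interval.

Write $u(x)=\ell^{-1/2}g((x-x_0)/\ell)$ with $\|g\|_2=1$. The quotient in \eqref{eq:minmax} becomes
$$
Q_0\,\frac{1-\ell^{-2}K_\delta(g)}{1+\ell^{-2}\int U_\delta\,g^2\dd t},\qquad K_\delta(g):=\int_\R\ell^2\big(1-e^{-k^2/(2\lambda\ell^2)}\big)|\hat g(k)|^2\dd k,
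$$
where $\hat g$ is the unitary Fourier transform. The Dirichlet eigenvalues of $-\frac12\partial_t^2+vt$ on $(0,\infty)$ are $E_j=\omega_j(\log b)^{1/3}$. We claim that
$$
E_{j,\delta}:=\ell^2(1-\mu_j/Q_0)\longrightarrow E_j.
$$

Test functions $g\in C_c^\infty(0,\infty)$ give $\limsup E_{j,\delta}\le E_j$. Also $E_{j,\delta}\ge-o(1)$ by \eqref{eq:conf}. For the converse, every unit vector $g$ in an optimal $j$-dimensional space satisfies
$$
K_\delta(g)+(1-\ell^{-2}E_{j,\delta})\int U_\delta\,g^2\dd t\le E_{j,\delta}.
$$
By \eqref{eq:conf}, these vectors are tight in both space and frequency as $\delta\to0$, so they are precompact in $L^2$. Along any subsequence, we may pass to a further one on which orthonormal bases converge. By \eqref{eq:conf} and Fatou's lemma, the limiting $j$-dimensional space consists of $H^1$ functions that vanish on $(-\infty,0]$. Its unit vectors satisfy
$$
\int\big(\tfrac12(g')^2+vtg^2\big)\dd t\le\lim E_{j,\delta}.
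$$
The min-max principle gives $\liminf E_{j,\delta}\ge E_j$, which proves the claim.

Finally, $\mu_1/\mu_2=\lambda\Lambda$ and $\log\lambda=o(\ell^{-2})$. Hence $\ell^2\log\Lambda\to E_2-E_1$.
\end{proof}

\appendix

\section{A priori estimates}\label{app:apriori}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
\emph{Step 1. Free energy.} Since $1\le\|Z_{n+1}\|_\infty\le\|Z_n\|_\infty^b$, the sequence $b^{-n}\log\|Z_n\|_\infty$ decreases to a limit $\bar f\ge0$.

Fix $n\ge1$ and $x\in\R$. The function $t\mapsto\log PZ_{n-1}(x+t)+\lambda^2t^2/2$ is convex. On one of the two half-lines it is therefore at least its value at $0$. So $Z_n\ge e^{-2b\lambda^2}Z_n(x)$ on some interval $[z-1,z+1]$.

Let $I_m=[\lambda^{n-m}z-1,\lambda^{n-m}z+1]$ and $p=\P(|\lambda+\eta|\le1)$. Then $\inf_{I_{m+1}}Z_{m+1}\ge(p\inf_{I_m}Z_m)^b$. As $b\ge2$, this implies
$$
p^2\inf_{I_m}Z_m\ge\big(Z_n(x)/K_*\big)^{b^{m-n}},\qquad K_*:=p^{-2}e^{2b\lambda^2},\qquad m\ge n.
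$$
Since $0\in I_m$ for large $m$, we get $\liminf_mb^{-m}\log Z_m(0)\ge b^{-n}\log(\|Z_n\|_\infty/K_*)$. Letting $n\to\infty$ shows that $f(w)=\bar f$, and \eqref{eq:fe} follows.

\vspace{0.5em}
\emph{Step 2. Right tail.} We may assume $K\ge2$. Choose $\beta\in(1,\lambda)$ with $\theta:=b\beta^{-r}<1$. For large $M$, let
$$
p(M)=\P(\eta>(\lambda-\beta)M),\qquad u_n(M)=\sup_{x\ge M}|\log Z_n(x)|.
$$
If $x\ge M$, then $\lambda x+\eta\ge\beta M$ with probability at least $1-p(M)$. So
$$
e^{-u_n(\beta M)}(1-p(M))\le PZ_n(x)\le e^{u_n(\beta M)}(1+Kp(M)).
$$
Thus $u_{n+1}(M)\le b\,u_n(\beta M)+bKp(M)$, and
$$
u_n(M)\le b^nu_0(\beta^nM)+K\sum_{j\ge0}b^{j+1}p(\beta^jM)\le C\big(\theta^nM^{-r}+e^{-cM^2}\big).
$$
Since $|Z_n-1|\le K|\log Z_n|$, this proves \eqref{eq:tail} for large positive $x$.

\vspace{0.5em}
\emph{Step 3. Left tail.} Let $s_n(M)=\sup_{x\le-M}Z_n(x)$. In the same way, $s_{n+1}(M)\le(s_n(\beta M)+Kp(M))^b$. We have $t^b\le t$ on $[0,1]$, so induction on $n$ gives, for all large $M$,
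$$
s_n(M)\le K(\beta^nM)^{-r}+K\sum_{j<n}p(\beta^jM)\le1.
$$
This proves \eqref{eq:tail} for large negative $x$. For bounded $x$ the estimate is trivial.
\end{proof}

\section{Proof of Lemma \ref{lem:front}}\label{app:front}

Write $Z=Z^*$, $U=Z-1$, and $W=U^-$. Let $x_1$ be the zero of $U$ and $x_2$ its maximum point, so that $x_0<x_1<x_2$. The function $W\le1$ is non-increasing and vanishes on $[x_1,\infty)$. By Lemma \ref{lem:apriori}, $Z\le K_*\le C$, and so $Z$ is $C$-Lipschitz. By \eqref{eq:sub}, $v_0\le v+\delta$. Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
U\ge bPU=bPU^+-bPW.
\end{equation}

\emph{Step 1. Proof of (i).} For $x\le x_0-R$, we have $\lambda x\le x+C$, and therefore
$$
Z(x)\le\big(Z(x+R)+\eps\big)^b,\qquad \eps:=K_*\P(\eta>R-C).
$$
If $\eps\le1/4$, the right side is at most $\frac34(Z(x+R)+\eps)$. Hence $Z(x_0-jR)\le(3/4)^j+3\eps$. Take $R$ and $j$ to be large constants.

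\vspace{0.5em}
\emph{Step 2. Proof of (ii).} Let $D=\log(1/\delta)$ and $x_0\le x\le\min\{x_0+1/\delta,\,x_1-D\}$. Then $\delta x\le C$. For a large constant $R$,
$$
PU^+(x)\le K_*\P(\eta>D-C)\le\delta^{10},\qquad PW(x)\ge\tfrac56W(x+R).
$$
The number $s=-PU(x)=1-Z(x)^{1/b}$ lies in $[0,1/2]$, so $W(x)=1-(1-s)^b\ge\frac32s$. It follows that
$$
W(x+R)\le\tfrac45W(x)+2\delta^{10}.
$$
Apply this $j=\lceil50D\rceil$ times, starting from $x_0$. Either we obtain $W(x_0+jR)\le\delta^9$, or we leave the allowed range, in which case $x_1\le x_0+jR+D$. In both cases, $W\le\delta^9$ on $[x_0+jR+D,\infty)$.

\vspace{0.5em}
\emph{Step 3. Proof of (iii).} Only the lower bound on $v_0$ remains. Suppose that $x_0\le\bar x:=(v-C_3\ell^{-2})/\delta$. Consider the functions $u(x)=g((x-\bar x)/\ell)$, with $g$ in a fixed two-dimensional subspace of $C_c^\infty(1,2)$. They satisfy
$$
\langle u,Gu\rangle\ge\|u\|_2^2-\tfrac12\|u'\|_2^2\ge(1-C\ell^{-2})\|u\|_2^2.
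$$
On their support, (ii) and $v>1$ give $Q\ge1+(C_3-3)\ell^{-2}$. If $C_3$ is a large constant, then \eqref{eq:minmax} yields $\mu_2>1$. This contradicts $\mu_2=\lambda^{-1/2}$.

\vspace{0.5em}
\emph{Step 4. The zero of $U$ is far from $x_0$.} We show that $x_1>x_0+M$, where $M=c_1\ell$ and $c_1>0$ is a small constant. Suppose not. By \eqref{eq:bern}, $W\le bPW$. On $[x_0-1,x_0]$, we have $-PU\ge1-2^{-1/b}$, so Bernoulli's inequality holds with a margin. Thus
\begin{equation}\label{eq:margin}
W+c\,\one_{[x_0-1,x_0]}\le bPW.
\end{equation}
With $y=x-x_0$, define
$$
\chi(y)=\Big(1-\frac{y^2}{4M^2}\Big)^+,\qquad \varphi(x)=e^{\lambda v_0y}\chi(y).
$$
The adjoint of $P$ is $P^*\varphi(x)=\lambda^{-1}\E\varphi((x+\eta)/\lambda)$. Shifting the mean of $\eta$ by $v_0$,
$$
bP^*\varphi(x)=\lambda^{-1}be^{-v_0^2/2}\,e^{v_0y}\,\E\chi\big((y+\eta)/\lambda\big).
$$
By (iii), $be^{-v_0^2/2}\le1+C\ell^{-2}$. For $|y|\le M$, we have $\chi(y)\ge3/4$ and
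$$
e^{v_0y}\le(1+C\ell^{-2})e^{\lambda v_0y},\qquad \E\chi\big((y+\eta)/\lambda\big)\le\chi(y)+\delta-\frac1{5M^2}.
$$
So $bP^*\varphi\le\varphi$ for $|y|\le M$, provided that $c_1$ is small. For $y>M$ we have $W=0$, and for $y<-M$ we have $bP^*\varphi\le Ce^{v_0y}$. Integrating \eqref{eq:margin} against $\varphi$ gives
$$
c\le\int W\,(bP^*\varphi-\varphi)\dd x\le Ce^{-v_0M},
$$
which fails for small $\delta$.

\vspace{0.5em}
\emph{Step 5. Proof of (iv).} Define $x$ by $\lambda x=x_2-2$. By (ii) and Step 4, $PW(x)\le2\delta^9$. If $U(x)>0$, then $x_0<x<x_2$ and $\delta x\ge1$. As $U$ increases on $[x,x_2]$,
$$
PU^+(x)\ge\P(-1\le\eta\le2)\,U(x)\ge\tfrac34U(x).
$$
The inequality $PU^+(x)\ge\frac34U(x)$ also holds if $U(x)\le0$. Together with \eqref{eq:bern}, it gives $PU^+(x)\le3PW(x)\le6\delta^9$. On the other hand, the Lipschitz bound gives
$$
PU^+(x)=\E\,U^+(x_2-2+\eta)\ge c\,U(x_2)^2.
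$$
Hence $U(x_2)\le C\delta^{9/2}\le\delta^4$. \qed

\end{document}
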